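\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Newt}{Newt}

\begin{document}
\title{From positroid subdivisions to periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the residues of Grassmannian string integrals, whose field theory limits are the generalized amplitudes of Cachazo, Early, Guevara and Mizera. These residues are indexed by the regular positroid subdivisions of a hypersimplex $\Delta_{k,n}$, and we show that they are universal. Up to explicit elementary and Gamma factors, every Euler--Mellin integral with positive rational coefficients is the restriction of one such residue to an affine subspace of kinematic space. We then prove that there is a single $k$ for which the convergent values at integer kinematics, as $n$ varies, span all real periods in the sense of Kontsevich and Zagier, once $\pi$ is inverted. For $k=2$ these values are combinations of multiple zeta values, by a theorem of Brown.
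\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we ask which functions and which numbers can be obtained by integrating over the positive Grassmannian. Let $X^+(k,n)$ be its quotient by the positive torus, let $\Omega$ be the canonical form of this quotient, and let $P_J$ be the Pl\"ucker coordinates. The \emph{Grassmannian string integral} of Arkani-Hamed, He and Lam \cite{AHL} is
$$I_{k,n}(s)=\int_{X^+(k,n)}\Omega\,\prod_{J}P_J^{\,s_J}.$$
Here $s$ lies in the kinematic space $\K_{k,n}$, which is cut out by $\sum_{J\ni a}s_J=0$ for $a=1,\ldots,n$. For $k=2$ this is the Koba--Nielsen integral over a real component of $\mathcal{M}_{0,n}$. Brown \cite{Brown}, proving a conjecture of Goncharov and Manin \cite{GM}, showed that its convergent values at integer points are rational combinations of multiple zeta values.

For larger $k$ there are two competing expectations. Point configurations in general are universal, by Mn\"ev's theorem \cite{Mnev}; Belkale and Brosnan \cite{BB} used this to prove a universality theorem for graph hypersurfaces, at the level of the Grothendieck ring. Total positivity, on the other hand, usually removes such behavior. Positroids are classified, and the closure of $X^+(k,n)$ in the Chow quotient is homeomorphic to a polytope, whose faces are the regular positroid subdivisions of $\Delta_{k,n}$ \cite{ALS}.

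We shall see that, for integrals, universality survives positivity. One cannot prove this by finding an arbitrary polynomial on the boundary of $X^+(k,n)$. In the standard coordinates every initial form of a Pl\"ucker coordinate is multilinear, with all coefficients equal to $1$. We find instead a large family of multilinear initial forms whose exponents satisfy the same linear relations as those of the given polynomials, repeated $N$ times. The multiplication formula for the Gamma function then merges the $N$ copies into one.

\subsection{Physical Motivation}

The leading term of $I_{k,n}(\alpha's)$ as $\alpha'\to0$ is the generalized biadjoint amplitude $m^{(k)}_n$ of \cite{CEGM}. Early \cite{Early} proved that blades placed on vertices of $\Delta_{k,n}$ induce a positroid subdivision exactly when the vertices are weakly separated. He proposed this as the higher analog of the constraints that locality and unitarity put on poles, provided that $m^{(k)}_n$ has a physical meaning. Which residues exist is by now understood in terms of subdivisions \cite{SW,ALS}; see also \cite{HRZ,EL}.

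It remains to say what the residues are. For $k=2$ they are products of smaller amplitudes. For $k\ge3$, the residues studied in \cite{Early,EarlyFact} are again products, and Cachazo and Early \cite{CE} found $m^{(2)}_n$ among the residues of $m^{(3)}_n$. Gim\'enez Umbert and Sturmfels \cite{GS} obtained factorizations on special subspaces of $\K_{k,n}$, and they single out the question of what these amplitudes compute. Our answer, for the string integrals and for large $k$, is that they compute every Euler--Mellin integral with positive rational coefficients. This includes the Euclidean Feynman integrals with rational kinematics, at every loop order.

\subsection{Summary of Results}

We prove two theorems. Theorem \ref{thm:residue} states that each such Euler--Mellin integral, as a function of all its exponents, is a residue of some $I_{k,n}$ restricted to an affine subspace, up to explicit factors. The rank $k$ depends only on a local measure of complexity of the polynomials, and not on how many there are. Corollary \ref{cor:field} is a version for $m^{(k)}_n$. Theorem \ref{thm:periods} states that there is an absolute constant $k_0$ such that, for each $k\ge k_0$, every real period multiplied by a suitable power of $\pi$ is a rational combination of convergent values $I_{k,n}(s)$ with $s$ integral. Our $k_0$ is very large, and we do not know whether $k=3$ suffices.

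Section \ref{sec:stringy} collects standard tools, and Section \ref{sec:paths} constructs the subdivisions.

\section{Stringy integrals and positroid subdivisions}\label{sec:stringy}

\begin{defn}
Let $f=(f_1,\ldots,f_p)$ be nonzero Laurent polynomials in $y_1,\ldots,y_d$ with nonnegative rational coefficients, such that $\Pi=\sum_i\Newt(f_i)$ has dimension $d$. The \emph{stringy integral}, or Euler--Mellin integral, of $f$ is
$$I_f(X,c)=\int_{\R_{>0}^d}y^X\prod_{i=1}^pf_i(y)^{-c_i}\,\frac{dy_1}{y_1}\cdots\frac{dy_d}{y_d}.$$
\end{defn}

We use three facts from \cite{NP,BFP,AHL}. When all $c_i>0$, the integral converges if and only if $X$ is in the interior of $\Pi(c)=\sum_ic_i\Newt(f_i)$. It continues meromorphically in $(X,c)$. Finally, the limit
$$m_f(X,c)=\lim_{\alpha'\to0}(\alpha')^dI_f(\alpha'X,\alpha'c)$$
is the canonical function of the polytope $\Pi(c)$ at $X$.

We next recall the web parametrization \cite{SW}, up to an invertible monomial change of variables. Take a grid with rows $0,\ldots,k-1$ from bottom to top and columns $1,\ldots,n-k$ from left to right. Horizontal edges point right and have weight $1$. The vertical edge $(i,a)\to(i-1,a)$ has weight $x_{i,a}$, where $x_{i,1}=1$. The sources are the vertices $(i,1)$, and the sinks are the vertices $(0,a)$. A Pl\"ucker coordinate corresponds to a set of sources and an equally large set of sinks. It is the sum of the weights of the vertex-disjoint path families between them, in which the $j$th source from the bottom is joined to the $j$th sink from the left.

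The $x_{i,a}$ with $a\ge2$ identify $X^+(k,n)$ with $\R_{>0}^{(k-1)(n-k-1)}$, and $\Omega=\prod dx_{i,a}/x_{i,a}$. Thus $I_{k,n}$ is the stringy integral of the Pl\"ucker coordinates that are not monomials; see \cite[Section 2]{HRZ}. Each $x_{i,a}$ is a torus-invariant Laurent monomial in the remaining Pl\"ucker coordinates, so the linear change from $s$ to $(X,c)$ identifies the integer points. We pass freely between the two notations, and we write $\Pi_{k,n}$ for the polytope $\Pi$. Its faces correspond to the regular positroid subdivisions of $\Delta_{k,n}$ \cite{ALS}.

\subsection{Residues are integrals over faces}

A face $\Phi$ of $\Pi$ is a sum of faces of the polytopes $\Newt(f_i)$. Let $f_i^\Phi$ be the corresponding initial forms, and let $L_\Phi\subseteq\Z^d$ be the saturated lattice parallel to $\Phi$. Let $\K_\Phi$ be the space of all $(X,c)$ with $X-\sum_ic_iA_i\in L_\Phi\otimes\R$, where $A_i$ is any exponent of $f_i^\Phi$. For such $(X,c)$, the function
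$$\varphi_\Phi=y^X\prod_i(f_i^\Phi)^{-c_i}$$
descends to $\mathrm{Hom}(L_\Phi,\R_{>0})$. Let $I_\Phi(X,c)$ be its integral against the logarithmic volume form of a basis of $L_\Phi$. This is again a stringy integral, and $I_\Pi=I_f$. The following lemma is the integration by parts of \cite{NP,BFP,AHL}.

\begin{lem}\label{lem:residue}
Let $\Psi$ be a facet of $\Phi$.
\begin{enumerate}
\item The function $I_\Phi$ has a simple pole along the hyperplane $\K_\Psi\subset\K_\Phi$, with residue $I_\Psi$.
\item A convergent integral $I_\Psi(X,c)$ is a finite linear combination of convergent values of $I_\Phi$ at integer translates of $(X,c)$, with coefficients in $\Q[c]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be the primitive inner normal of $\Psi$ in the dual of $L_\Phi$. Choose exponents $A_i$ of $f_i^\Psi$, and put $\eta=\langle w,X-\sum c_iA_i\rangle$, so that $\K_\Psi=\{\eta=0\}$. Write $f_i^\Phi=\sum_A\gamma_{i,A}y^A$. The derivative of $\varphi_\Phi$ along the one-parameter subgroup $w$ is $\eta\varphi_\Phi-\psi$, where
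$$\psi=\sum_{i,A}c_i\,\gamma_{i,A}\,\langle w,A-A_i\rangle\,\frac{y^A}{f_i^\Phi}\,\varphi_\Phi.$$
Hence $\eta I_\Phi=\int\psi$ wherever $I_\Phi$ converges.

Suppose now that all $c_i>0$ and that $X$ lies in the relative interior of $\Psi(c)$. If $\langle w,A-A_i\rangle>0$, then $X+A$ lies in the relative interior of $\Phi(c)+\Newt(f_i^\Phi)$. Indeed, the only nonconstant linear functions on $\Phi(c)$ that are minimized at $X$ are the positive multiples of $w$, and these are not minimized at $A$. So every term of $\int\psi$ converges at and near $(X,c)$. At this point $\eta=0$. Along each orbit of $w$, the function $\varphi_\Phi$ decreases from $\varphi_\Psi$ to $0$, and therefore $\int\psi=I_\Psi(X,c)$.

This proves (1), and also (2) when all $c_i>0$. For other $c$, multiply and divide $\varphi_\Psi$ by a large power of $\prod f_i^\Psi$ and expand the numerator. The resulting terms are positive, so each of them has a convergent integral.
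\end{proof}

Thus $I_\Phi$ is the iterated residue of $I_f$ along any flag of faces descending to $\Phi$. We call it the \emph{residue along $\Phi$}. Its limit $m_\Phi$, the canonical function of the face, is the corresponding iterated residue of $m_f$.

\subsection{Relations to Mellin--Barnes integrals}

Suppose that $f_i=\sum_ry^{A_{i,r}}$, where monomials may be repeated, and let $E$ be the set of all pairs $(i,r)$. For $t\in\R^E$ put
$$c_i(t)=\sum_rt_{i,r},\qquad X(t)=\sum_{i,r}t_{i,r}A_{i,r}.$$
The map $t\mapsto(X(t),c(t))$ is onto $\R^{d+p}$. It sends $\R_{>0}^E$ onto the part of the convergence domain where all $c_i>0$. We call its kernel $V$ the \emph{relation space} of $f$. Every rational subspace will carry the Lebesgue measure for which its integer points have covolume one. The next formulas are classical.

\begin{lem}\label{lem:MB}
There is a positive integer $\iota$ such that, for $t\in\R^E_{>0}$ and $(X,c)=(X(t),c(t))$,
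\begin{align}
\iota\,I_f(X,c)\prod_i\Gamma(c_i)&=\frac{1}{(2\pi)^{\dim V}}\int_V\prod_{i,r}\Gamma(t_{i,r}+\ii v_{i,r})\,dv,\label{eq:MB}\\
\iota\,m_f(X,c)\prod_ic_i^{-1}&=\int_{V^\perp\cap\R^E_{\ge0}}e^{-\langle t,u\rangle}\,du.\label{eq:trop}
\end{align}
\end{lem}

\begin{proof}
Write $\Gamma(c_i)f_i^{-c_i}=\int_\R\exp(c_i\sigma_i-e^{\sigma_i}f_i)\,d\sigma_i$, and put $u_{i,r}=\sigma_i+\langle A_{i,r},\log y\rangle$. The map $(\sigma,\log y)\mapsto u$ is an isomorphism onto $V^\perp$. Let $\iota$ be the index of the image of $\Z^{p+d}$ in $V^\perp\cap\Z^E$. The left side of \eqref{eq:MB} becomes
$$\int_{V^\perp}\prod_{i,r}\exp\left(t_{i,r}u_{i,r}-e^{u_{i,r}}\right)du.$$
The integrand is a Schwartz function on $\R^E$, with Fourier transform $\prod\Gamma(t_{i,r}+\ii v_{i,r})$. Fourier inversion gives \eqref{eq:MB}, because $V\cap\Z^E$ and $V^\perp\cap\Z^E$ have the same Euclidean covolume. For \eqref{eq:trop}, replace $t$ by $\alpha't$ and $u$ by $-u/\alpha'$, and use dominated convergence.
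\end{proof}

\section{Lattice paths and initial forms of Pl\"ucker coordinates}\label{sec:paths}

Fix positive integers $M$ and $R$, and variables $z_{j,\delta}$ for $1\le j\le M$ and $-R\le\delta\le R$.

\begin{defn}
A \emph{word} is a sequence $\omega\in\{-R,\ldots,R\}^M$. Its \emph{height} at position $\nu\in\{0,\ldots,M\}$ is $h_\omega(\nu)=\omega_{\nu+1}+\cdots+\omega_M$. Put
$$G_\omega(z)=\sum_{\nu\,:\,h_\omega(\nu)=\min h_\omega}\ \prod_{j>\nu}z_{j,\omega_j}.$$
\end{defn}

For instance, the word $(-1,1,-1,1)$ has heights $0,1,0,1,0$, and so
$$G_\omega=z_{1,-1}z_{2,1}z_{3,-1}z_{4,1}+z_{3,-1}z_{4,1}+1.$$
Any set of these polynomials can be made to appear on one face.

\begin{prop}\label{prop:paths}
Let $k\ge M+1$ and $n-k\ge M(2R+2)$. There are multiplicatively independent Laurent monomials $z_{j,\delta}$ in the web variables, and a Pl\"ucker coordinate $P_\omega$ for each word, with the following property. For every set $W$ of words there is a face $\Phi$ of $\Pi_{k,n}$ such that
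\begin{enumerate}
\item $P_\omega^\Phi$ is a monomial times $G_\omega(z)$, for each $\omega\in W$;
\item $L_\Phi\otimes\R$ is spanned by the differences of exponents within the polynomials $P_\omega^\Phi$, for $\omega\in W$.
\end{enumerate}
\end{prop}

\begin{proof}
After the first $M$ columns of the grid, mark consecutive blocks $B_1,\ldots,B_M$ of $2R+1$ columns each. Label the columns of $B_j$, from left to right, by $[j,R],[j,R-1],\ldots,[j,-R]$. Let $P_\omega$ have its sources in rows $1,\ldots,M$ and its sinks in the columns $[j,\omega_j]$. Put
$$z_{j,\delta}=x_{j,[j,\delta]}/x_{j,j}.$$
These monomials are independent, since each numerator occurs in only one of them.

Let $\mathcal G$ be the subgraph of the grid which consists of
\begin{itemize}
\item row $i$ up to the last column of $B_{i+1}$, for $0\le i<M$, and all of row $M$;
\item the edges $(j,j)\to(j-1,j)$, for $1\le j\le M$;
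\item each column of $B_j$ from row $j$ down to row $0$, for $1\le j\le M$.
\end{itemize}
Give cost $\delta$ to the edge from row $j$ to row $j-1$ in column $[j,\delta]$, and cost $0$ to the other edges of $\mathcal G$. Give the edges outside $\mathcal G$ a cost so large that any path family using one of them costs more than every family in $\mathcal G$.

Consider the $j$th path of a family in $\mathcal G$ that contributes to $P_\omega$. The rows below row $j-1$ end before $B_j$, so the path stays in rows $j$ and $j-1$ until it reaches the column of its sink. It can descend from row $j$ to row $j-1$ in column $j$, at cost $0$; then we call it \emph{early}. Otherwise it descends in a column $[j,\delta]$ with $\delta\ge\omega_j$, at cost $\delta$; then we call it \emph{late}. Paths $j$ and $j+1$ meet exactly when the first is late and the second is early, and paths with nonconsecutive indices never meet.

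Hence a family is vertex-disjoint if and only if its early paths are $1,\ldots,\nu$ for some $\nu\in\{0,\ldots,M\}$. For given $\nu$ the least cost is $h_\omega(\nu)$, attained only when each late path descends in the column of its sink. The weight of this family is $\prod_{j>\nu}z_{j,\omega_j}$ times the weight of the family in which all paths are early. So the families of least cost sum to a monomial times $G_\omega(z)$.

The horizontal edges and the first column form a spanning tree of the grid. Adding the gradient of a function on the vertices, we may make the cost vanish on this tree. This changes the costs of all families with given endpoints by the same amount. The new cost is a weight vector $w$ on the web variables, and the terms of $P_\omega$ of least $w$-weight are those just found.

Let $L$ be the real span of the differences of exponents within these initial forms, for $\omega\in W$. Then $w\in L^\perp$. Move $w$ slightly to a generic point $w'$ of $L^\perp$, and let $\Phi$ be the face on which $w'$ is minimal. The initial forms of the $P_\omega$ with $\omega\in W$ do not change, which gives (1). Two exponents of any Pl\"ucker coordinate now have equal weight only if their difference lies in $L$, which gives (2).
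\end{proof}

\begin{example}
For $\lambda\in\{0,1\}^4$, take the word with heights
$$0,\ 1,\ 1+\lambda_1,\ 1,\ 1+\lambda_2,\ 1,\ 1+\lambda_3,\ 1,\ 1+\lambda_4,\ 1,\ 0.$$
Its polynomial has the form $1+y_0y_1^{\lambda_1}\cdots y_4^{\lambda_4}$, where the $y_a$ are monomials in $z$. Let $W$ consist of the five words with $\lambda=0000,0111,1011,1101,1110$. Then $y_0,\ldots,y_4$ give a basis of $L_\Phi$, and one value of $I_\Phi$ at an integer point is
$$\int_{\R_{>0}^5}\frac{y_0^2\,y_1y_2y_3y_4}{(1+y_0)\prod_{a=1}^4(1+y_0y_1y_2y_3y_4/y_a)}\,\frac{dy}{y}=\frac13\left(\frac{2\pi}{\sqrt3}\right)^5.$$
To evaluate it, take the five monomials in the denominator as coordinates; their exponents in the numerator are $\frac23,\frac13,\frac13,\frac13,\frac13$. By Lemma \ref{lem:residue}, this number is a rational combination of values of $I_{11,51}$ at integer points. We shall hide fractional exponents in the same way in the next section.
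\end{example}

\section{Every stringy integral is a residue}\label{sec:universal}

After multiplying each $f_i$ by a monomial and a positive integer, we may assume that it is a polynomial with nonnegative integer coefficients.

\begin{defn}
Such a family $f$ has \emph{complexity at most $B$} if $f_i(1,\ldots,1)\le B$ and $\deg f_i\le B$ for all $i$, and each variable occurs in at most $B$ of the $f_i$.
\end{defn}

Note that this bounds neither $p$ nor $d$. Given $B\ge 1$, put
$$\ell=4\cdot B!,\qquad K=8\ell+4B,\qquad H=K/2,\qquad N=2\ell K.$$
Multiply $f_i$ by the integer $\ell/f_i(1,\ldots,1)$, and write the result as $\sum_{r\in\Z/\ell}y^{A_{i,r}}$. Let $V$ be the relation space of these polynomials. Since $\ell$ is even, the sign $(-1)^r$ is defined for $r\in\Z/\ell$. A \emph{copy} of $f_i$ is a pair $F=(i,\theta)$ with $\theta\in\{0,\ldots,N-1\}$.

\begin{lem}\label{lem:copies}
There are an integer $M$ depending only on $B$, an integer $R$, and a word $\omega_F$ for each copy $F$, with the following properties. Each $G_{\omega_F}$ has $\ell$ terms, labeled by $r\in\Z/\ell$, and
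\begin{enumerate}
\item the relation space of the family $(G_{\omega_F})_F$ is
$$V'=\left\{(t_{F,r}):\text{ there is }v\in V\text{ with }t_{(i,\theta),r}=v_{i,r}\text{ for all }i,\theta,r\right\};$$
\item for this family, the vector $\tau_{(i,\theta),r}=(-1)^r\theta/N$ has $X(\tau)$ and $c(\tau)$ integral.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\theta=(g\ell+\rho)K+\kappa$, with $g\in\{0,1\}$, $0\le\rho<\ell$ and $0\le\kappa<K$. We say that the copy $(i,\theta)$ is in \emph{group} $g$ and in \emph{class} $(g,\rho)$. We will place the terms of each copy, in the order $\rho,\rho+1,\ldots,\rho+\ell-1$, at some of the \emph{stations} $0,1,\ldots,2\ell-3$, namely
$$\text{group }0:\quad 0,1,\ldots,\ell-2,\ 2\ell-3;\qquad\quad\text{group }1:\quad 0,\ \ell-1,\ell,\ldots,2\ell-3.$$
Call the interval between stations $q-1$ and $q$ the \emph{gap} $q$. Let $S(F,q)\subset\Z/\ell$ be the set of terms of $F$ placed before gap $q$. It is a cyclic interval starting at $\rho$. Its size is $\min(q,\ell-1)$ in group $0$, and $\max(1,q-\ell+2)$ in group $1$. We write $t_F(S)=\sum_{r\in S}t_{F,r}$, and similarly $v_i(S)$.

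A set $Z$ of copies is \emph{admissible} in gap $q$ if
\begin{align}
\sum_{F=(i,\theta)\in Z}v_i(S(F,q))&=0\quad\text{for all }v\in V,\label{eq:adm1}\\
\sum_{F=(i,\theta)\in Z}\ \sum_{r\in S(F,q)}(-1)^r\theta&\equiv0\pmod N.\label{eq:adm2}
\end{align}
The copies of one $f_i$ in one group form an admissible set in every gap. Indeed, their intervals cover $\Z/\ell$ uniformly, which gives \eqref{eq:adm1}. The sum in \eqref{eq:adm2} is zero if the intervals have even size. If they have odd size, it is $K^2\sum_\rho(-1)^\rho\rho=-NK/4$, and $4$ divides $K$. Consequently each group is admissible, and so is the set of all copies.

\smallskip
\emph{The words.} Call a nonempty set $Z$ \emph{local} if it consists of copies of one $f_i$, or of copies of polynomials that contain one common variable. A local set has at most $BN$ elements. Each $f_i$ contains at most $B^2$ variables, so a copy lies in at most $(1+B^2)2^{BN}$ local sets. Hence a local set meets fewer than $\chi=BN(1+B^2)2^{BN}$ others.

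By greedy coloring, the local sets admissible in gap $q$ can be divided into $\chi$ collections, some possibly empty, each consisting of pairwise disjoint sets. Number the members of the $a$th collection $1,2,\ldots$. Let $\lambda_{q,a}(F)$ be the number of the member which contains $F$, or $0$ if there is none. All level sets of $\lambda_{q,a}$ are admissible, including the zero set, because the set of all copies is admissible.

Now define $\omega_F$ by its heights. At a station, the height is $0$ if $F$ has a term there, and $1$ otherwise. Inside gap $q$, insert $2\chi+1$ positions with heights
$$1,\ \ 1+\lambda_{q,1}(F),\ \ 1,\ \ 1+\lambda_{q,2}(F),\ \ 1,\ \ \ldots,\ \ 1+\lambda_{q,\chi}(F),\ \ 1.$$
The length is $M=(2\ell-3)(2\chi+2)$, and the terms of $G_{\omega_F}$ correspond to the stations of $F$.

If step $j$ lies in gap $q$, then $z_{j,\delta}$ divides the term $(F,r)$ exactly when the $j$th letter of $\omega_F$ is $\delta$ and $r\in S(F,q)$. So the coordinate of $X(t)$ belonging to $z_{j,\delta}$ is
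\begin{equation}\label{eq:form}
\sum_{F\in Z}t_F(S(F,q)),\qquad Z=\{F:(\omega_F)_j=\delta\}.
\end{equation}
Each such $Z$ is a level set of some $\lambda_{q,a}$ or a union of groups, so it is admissible. Moreover, every local admissible set occurs. Condition \eqref{eq:adm2} now proves (2), as $c(\tau)=0$. Condition \eqref{eq:adm1} proves that $V'$ is contained in the relation space.

\smallskip
\emph{There are no other relations.} Let $t$ be a relation. Then $t_F(\Z/\ell)=0$ for all $F$, and the sum in \eqref{eq:form} vanishes for every local admissible set $Z$.

The copies of $f_i$ in one class are indexed by $K$ consecutive integers $\theta$. For $H\le b\le H+B$, the sums of $b$ of these integers take $b(K-b)+1$ consecutive values, and $b(K-b)\ge H^2-B^2\ge N$. So these sums take all values modulo $N$. Suppose that $Z$ is to contain a prescribed number $b$ of copies from a class whose intervals $S(F,q)$ have odd size. Then we can always choose these copies so that \eqref{eq:adm2} holds.

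Fix $i$ for the next three steps, and omit it from the notation.

\emph{Step 1.} In a gap $q\le\ell-1$, a copy of class $(1,\rho)$ has $S(F,q)=\{\rho\}$. For an $H$-element subset $Z_\rho$ of this class, put
$$u(Z_\rho)=\sum_{\theta\in Z_\rho}t_{\theta,\rho},\qquad\xi(Z_\rho)=(-1)^\rho\sum_{\theta\in Z_\rho}\theta\in\Z/N.$$
If $\sum_\rho\xi(Z_\rho)=0$, then $\bigcup_\rho Z_\rho$ is admissible, and so $\sum_\rho u(Z_\rho)=0$. It follows that $u(Z_\rho)=\phi_\rho(\xi(Z_\rho))$ for some functions $\phi_\rho:\Z/N\to\R$, and that $\sum_\rho\phi_\rho(\xi_\rho)=0$ whenever $\sum_\rho\xi_\rho=0$.

Fix one $\xi_\rho$, and average this equation over all allowed values of the others. Since $\ell\ge3$, each of the others is uniformly distributed, whatever the value of $\xi_\rho$. Hence $\phi_\rho$ is constant. All $H$-element subsets of the class therefore have the same sum $u$, and so $t_{\theta,\rho}$ has a constant value $v_\rho$ on class $(1,\rho)$. Also $\sum_\rho v_\rho=0$.

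\emph{Step 2.} Let $F$ be in group $0$, let $q\le\ell-1$, and put $S=S(F,q)$. Form $Z$ from $F$, together with $H$ copies of class $(1,\rho)$ for each $\rho\in S$, and $H+1$ copies for each $\rho\notin S$. Then \eqref{eq:adm1} holds, and we arrange \eqref{eq:adm2}. The resulting equation is $t_F(S)=v(S)$. As $q$ varies, $S$ runs over all proper nonempty initial intervals of $F$. So $t_F=v$.

\emph{Step 3.} Let $F$ be in group $1$, let $q\ge\ell-1$, and put $S=S(F,q)$. In this gap the interval of a copy of class $(0,\rho)$ omits only $\rho-1$, so by Step 2 the copy contributes $-v_{\rho-1}$ to \eqref{eq:form}. Form $Z$ from $F$, together with $H+1$ copies of class $(0,\rho)$ if $\rho-1\in S$, and $H$ copies otherwise. Again $Z$ can be chosen admissible, and again $t_F(S)=v(S)$ for all proper nonempty initial intervals. So $t_F=v$.

\emph{Step 4.} We now know that $t_{(i,\theta),r}=v_{i,r}$, where $\sum_rv_{i,r}=0$ for each $i$. Fix a variable $y_a$. For each $f_i$ containing it and each $\rho$, take $H+(A_{i,\rho})_a$ copies of $f_i$ of class $(1,\rho)$. In gap $1$ this local set satisfies \eqref{eq:adm1}, and we arrange \eqref{eq:adm2}. Its equation is $\sum_{i,\rho}v_{i,\rho}(A_{i,\rho})_a=0$. Thus $v\in V$.
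\end{proof}

We can now prove our first main result.

\begin{thm}\label{thm:residue}
For each $B$ there is an integer $k(B)$ with the following property. Let $f=(f_1,\ldots,f_p)$ have complexity at most $B$, let $k\ge k(B)$, and let $n$ be sufficiently large. Then there are a regular positroid subdivision of $\Delta_{k,n}$, with face $\Phi$, and a rational affine map $s:\R^{d+p}\to\K_\Phi\subseteq\K_{k,n}$, such that the residue of $I_{k,n}$ along $\Phi$ satisfies
\begin{equation}\label{eq:main}
I_\Phi(s(X,c))=b_0\,\pi^{p\ell(N-1)/2}\left(\prod_{i=1}^p\frac{b_i^{c_i}\,\Gamma(c_i)}{\prod_{\theta=0}^{N-1}\Gamma\big((c_i+a_{i,\theta})/N\big)}\right)I_f(X,c).
\end{equation}
Here $\ell$ and $N$ are even integers depending only on $B$, the $b_i$ are positive rational numbers, and the $a_{i,\theta}$ are nonnegative integers. The left side converges whenever all $c_i>0$ and $I_f(X,c)$ converges.

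Moreover, if $(X^0,c^0)=(X(t^0),c(t^0))$ for a given integer vector $t^0$, then $s$ can be chosen so that $s(X^0,c^0)$ is an integer point.
\end{thm}

\begin{proof}
Rescaling the $f_i$ only changes the $b_i$, so assume that each has $\ell$ terms, as above. Take the words of Lemma \ref{lem:copies}, put $k(B)=M+1$, and let $\Phi$ be the face that Proposition \ref{prop:paths} assigns to these words. If no $t^0$ is given, take $t^0=0$.

For $F=(i,\theta)$, let $\mu_{F,r}\in\{0,\ldots,N-1\}$ be the residue of $(-1)^r\theta-t^0_{i,r}$ modulo $N$. For fixed $i$ and $r$, it takes each value once as $\theta$ varies. Given $(X,c)=(X(t),c(t))$, put
$$t'_{F,r}=\frac{t_{i,r}+\mu_{F,r}}{N}.$$
Define $s(X,c)$ as follows. Its monomial exponent is $X(t')$, computed for the family $(P^\Phi_{\omega_F})_F$. The coordinate $P_{\omega_F}$ has exponent $-c_F(t')$, and the other non-monomial Pl\"ucker coordinates have exponent $0$. This point lies in $\K_\Phi$. It does not depend on the choice of $t$, since adding an element of $V$ to $t$ adds an element of $V'$ to $t'$. We have $c_F(t')=(c_i+a_{i,\theta})/N$, where $a_{i,\theta}=\sum_r\mu_{F,r}$.

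For $t=t^0$, the vector $t'-\tau$ is integral. So $s(X^0,c^0)$ is integral, by Lemma \ref{lem:copies}(2).

If $t$ is positive, then so is $t'$. By Proposition \ref{prop:paths}(2), the integral $I_\Phi(s(X,c))$ then converges, and Lemma \ref{lem:MB} applies to it. By Lemma \ref{lem:copies}(1), the product $I_\Phi(s(X,c))\prod_F\Gamma(c_F(t'))$ is a constant positive rational multiple of
$$\frac{1}{(2\pi)^{\dim V}}\int_V\ \prod_{i,r}\ \prod_{\mu=0}^{N-1}\Gamma\left(\frac{t_{i,r}+\ii v_{i,r}+\mu}{N}\right)dv,$$
where we have rescaled $v$ by $N$. Apply Gauss's formula
$$\prod_{\mu=0}^{N-1}\Gamma\left(\frac{\zeta+\mu}{N}\right)=(2\pi)^{(N-1)/2}N^{1/2-\zeta}\,\Gamma(\zeta)$$
to each of the $p\ell$ inner products. Since $\sum v_{i,r}=0$, the expression becomes
$$(2\pi)^{p\ell(N-1)/2}\,N^{p\ell/2-\sum c_i}\cdot\frac{1}{(2\pi)^{\dim V}}\int_V\prod_{i,r}\Gamma(t_{i,r}+\ii v_{i,r})\,dv.$$
Equation \eqref{eq:MB} for $f$ now gives \eqref{eq:main}.
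\end{proof}

By Lemma \ref{lem:residue}(2), the left side of \eqref{eq:main} is also a finite combination of convergent values of $I_{k,n}$ itself, at integer translates of $s(X,c)$, with coefficients in $\Q[c]$.

\begin{example}
Let $\mathcal U$ and $\mathcal F$ be the Symanzik polynomials of a Feynman graph. In the representation of Lee and Pomeransky \cite{LP}, the Feynman integral in dimension $2c$ with propagator powers $X$ is a ratio of Gamma functions times $I_{\mathcal U+\mathcal F}(X,c)$. For rational Euclidean masses and momenta, $\mathcal U+\mathcal F$ has nonnegative rational coefficients. Its Newton polytope is full-dimensional unless the integral is scaleless. So Theorem \ref{thm:residue} applies, for any number of loops and whether or not the graph is planar.
\end{example}

The same faces give a statement about the amplitudes $m^{(k)}_n$.

\begin{cor}\label{cor:field}
Take $t^0=0$ in Theorem \ref{thm:residue}. There is a positive rational number $b$ such that, when all $c_i>0$ and $X$ is in the interior of $\Pi(c)$,
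$$\lim_{\epsilon\to0^+}\epsilon^d\,m_\Phi(s(\epsilon X,\epsilon c))=b\,m_f(X,c).$$
In particular, the canonical function of every rational polytope is a leading coefficient of a residue of some $m^{(k)}_n$.
\end{cor}

\begin{proof}
Apply \eqref{eq:trop} with $t'=(\epsilon t+\mu)/N$. A vector $u'$ lies in $(V')^\perp$ exactly when the sums $u_{i,r}=\sum_\theta u'_{(i,\theta),r}$ form a vector of $V^\perp$. Integrating first with these sums fixed, the right side of \eqref{eq:trop} becomes
$$\int_{V^\perp\cap\R^E_{\ge0}}e^{-\epsilon\langle t,u\rangle/N}\prod_{i,r}\beta(u_{i,r})\,du.$$
Here $\beta(U)$ is the integral of $\exp(-\sum_{\mu=1}^{N-1}\mu U_\mu/N)$ over the simplex where $U_\mu\ge0$ and $\sum U_\mu\le U$. It increases to $N^{N-1}/(N-1)!$ as $U\to\infty$. Replace $u$ by $Nu/\epsilon$. By monotone convergence, $\epsilon^{d+p}$ times the integral tends to a positive rational multiple of $m_f(X,c)/\prod c_i$. Finally, $c_F(t')$ equals $\epsilon c_i/N$ when $\theta=0$, and it tends to $\ell/2$ otherwise.
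\end{proof}

\section{From residues to their values: periods}\label{sec:periods}

A \emph{real period} \cite{KZ} is an absolutely convergent integral of a rational function over a semialgebraic set, both defined over $\Q$. In order to reach all periods with one value of $k$, we must write them as stringy integrals of bounded complexity.

We start from a theorem of Ayoub \cite[Section 2.2]{Ayoub}. For every period $\xi$ there are $r,d\ge0$ such that
$$(2\pi\ii)^r\xi=\int_{[0,1]^d}g(z)\,dz,$$
where $g$ is holomorphic near the closed unit polydisc and algebraic over $\Q(z_1,\ldots,z_d)$. The passage from algebraic to rational integrands is a standard use of the normalization argument of Artin and Mazur \cite{AM}; we include it to keep track of the field of definition.

\begin{lem}\label{lem:cube}
For every real period $\xi$, some $\pi^r\xi$ with $r\ge0$ is a finite sum of integrals $\int_{[0,1]^d}P/Q\,dx$, where $P,Q\in\Q[x_1,\ldots,x_d]$ and $Q>0$ on the closed cube.
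\end{lem}

\begin{proof}
Let $g$ be as above, holomorphic on an open polydisc $U$ containing the cube. Let $\varpi:Y\to\mathbb A^d_\Q$ be the normalization of affine space in the field $\Q(z,g)$. Regular functions on $Y$ are meromorphic on $U$ and integral over $\Q[z]$, hence holomorphic. They define a holomorphic section $\sigma:U\to Y(\C)$ of $\varpi$. Its image is a closed analytic subset of $\varpi^{-1}(U)$ of pure dimension $d$. Since $Y(\C)$ is normal, it is locally irreducible, and so this image is open. Therefore $\varpi$ is \'etale along $\sigma(U)$. The rational function $g$ on $Y$ is holomorphic there, hence regular.

Fix a point $a$ of the cube. By the local structure of \'etale maps \cite[Tag 00UE]{Stacks}, the point $\sigma(a)$ has a Zariski neighborhood on which $g$ is regular, with coordinate ring $\Q[z,w,1/D]/(T)$, where $\partial_wT$ is invertible. So near $a$ we have $g(z)=\tilde g(z,w(z))$, where $\tilde g\in\Q[z,w,1/D]$ and $w(z)$ is a simple root of $T(z,w)$. Choose a closed square around $w(a)$, with vertices in $\Q(\ii)$, which contains no other root of $T(a,w)$ and no root of $D(a,w)$. For $z$ near $a$, integration over its boundary gives
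$$2\pi\ii\,g(z)=\oint\tilde g\,\frac{\partial_wT}{T}\,dw.$$

Subdivide the cube into rational cubes on each of which such a formula holds, and parametrize these cubes and the sides of the squares linearly. We obtain integrals over $[0,1]^{d+1}$ of rational functions over $\Q(\ii)$ whose denominators do not vanish there. Multiply each denominator by its complex conjugate, and take real or imaginary parts.
\end{proof}

Let $\mathcal E_B$ be the $\Q$-span of the convergent integrals $I_f(X,c)$ such that $X\in\Z^d$, $c\in\Z_{>0}^p$, the family $f$ has complexity at most $B$, and every $1+y_a$ is among the $f_i$. Using disjoint sets of variables, we see that $\mathcal E_B$ is closed under products. For $B\ge2$ it contains
$$\pi=2\int_0^\infty\frac{y+y^2}{(1+y)(1+y^2)}\,\frac{dy}{y}.$$

\begin{prop}\label{prop:bounded}
There is an absolute constant $B$ such that, for every real period $\xi$, some $\pi^r\xi$ with $r\ge0$ lies in $\mathcal E_B$.
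\end{prop}

\begin{proof}
For $B\ge2$, the numbers $\xi$ with this property form a $\Q$-vector space. So it is enough to treat one integral $\int P/Q\,dx$ from Lemma \ref{lem:cube}. We compute $Q$ by a circuit, and then replace each gate by a Cauchy integral.

\smallskip
\emph{The circuit.} We allow the gates
$$0,\qquad \frac u2,\qquad \frac u2\pm\frac14,\qquad\frac{uv}{2},\qquad\frac{u+v}{4},$$
and we require that each input and each gate value be used at most twice. Starting from $0$, a chain of one-variable gates computes any dyadic rational of absolute value less than $1/2$, by its binary expansion. Repeated halving supplies as many scaled copies of an input as we need. Multiplying and adding, we obtain a circuit for $\sum_{|\alpha|\le\deg Q}2^{-n_\alpha}\gamma_\alpha x^\alpha$. Here the $\gamma_\alpha$ are arbitrary dyadic rationals with $|\gamma_\alpha|<1/2$, and the $n_\alpha$ depend only on $d$ and $\deg Q$. Hence there is $\epsilon>0$ such that every polynomial of degree at most $\deg Q$, whose coefficients are dyadic and smaller than $\epsilon$ in absolute value, is computed by a circuit.

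Subdivide the cube into cubes of side $1/T$. On the one with corner $a$ we have $Q(a+x/T)=Q(a)(1+Q_1(x))$, where the coefficients of $Q_1$ are $O(1/T)$, uniformly in $a$. Choose a positive integer $b$ with $bQ_1\in\Z[x]$, and a dyadic rational $b'$ with $bb'$ close to $2$. For large $T$, the polynomial $h=2-bb'(1+Q_1)$ has dyadic coefficients smaller than $\epsilon$. So we may assume that $Q=2-h$, where $h$ is computed by a circuit.

\smallskip
\emph{The Cauchy integrals.} The norm $|\mathrm{Re}\,\zeta|+|\mathrm{Im}\,\zeta|$ on $\C$ is submultiplicative. Its closed unit ball $\Diamond$ contains $[0,1]$, and every gate maps arguments in $\Diamond$ into the interior of $\Diamond$. Order the gates $1,\ldots,m$ so that each uses only inputs and earlier gates, with the output last. Give gate $j$ a variable $\zeta_j$, and let $\phi_j$ be its polynomial in the inputs and the earlier variables. Then
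$$\frac{(2\pi\ii)^m}{2-h(x)}=\int_{(\partial\Diamond)^m}\frac{1}{2-\zeta_m}\prod_{j=1}^m\frac{d\zeta_j}{\zeta_j-\phi_j}.$$
To see this, integrate in the order $\zeta_m,\ldots,\zeta_1$. At each stage the only pole in $\Diamond$ is the simple pole $\zeta_j=\phi_j$.

Parametrize the four sides of $\Diamond$ linearly by $[0,1]$. Multiply each denominator by its conjugate, and take real or imaginary parts. Then $\pi^m\int P/Q\,dx$ becomes a sum of integrals
$$\int_{[0,1]^{d+m}}\frac{P'(x)}{q_0(x)\cdots q_m(x)}\,dx,\qquad P'\in\Q[x].$$
Up to renaming variables, the $q_j$ belong to one fixed finite list of rational polynomials in at most three variables, all positive on the closed cube. Each variable occurs in at most three of the $q_j$.

\smallskip
\emph{Positive coefficients.} Put $x_a=y_a/(1+y_a)$. For $q$ in the list, consider $q(x)\prod_a(1+y_a)^D$, where the product is over the variables of $q$. For large $D$ this is a polynomial in $y$ with positive coefficients. Indeed, after division by binomial coefficients they are the Bernstein coefficients of $q$, which approximate the values of $q$ uniformly as $D\to\infty$. Fixing $D$ and clearing denominators, we get a fixed finite list of polynomials with positive integer coefficients.

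For each monomial of $P'$, the integrand with respect to $dy/y$ is now a rational multiple of a monomial in $y$, times integer powers of the $1+y_a$, divided by polynomials from the new list. Multiply and divide by a large power of $\prod(1+y_a)$, and expand the numerator. The resulting terms have the same sign, so their integrals converge. Each variable occurs in at most four of the denominators. Thus all these integrals lie in $\mathcal E_B$, for a constant $B$ determined by the list.
\end{proof}

We arrive at our second main result.

\begin{thm}\label{thm:periods}
There is an integer $k_0$ such that, for every $k\ge k_0$ and every real number $\xi$, the following are equivalent.
\begin{enumerate}
\item For some $r\ge0$, the number $\pi^r\xi$ is a period.
\item For some $r\ge0$ and some $n$, the number $\pi^r\xi$ is a rational linear combination of convergent integrals $I_{k,n}(s)$ at integer points $s\in\K_{k,n}$.
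\end{enumerate}
\end{thm}

\begin{proof}
At an integer point the integrand of $I_{k,n}$ is a rational function over $\Q$, so (2) implies (1).

For the converse, take $B$ from Proposition \ref{prop:bounded} and put $k_0=k(B)$. Write some $\pi^r\xi$ as a rational combination of the integrals $I_f(X,c)$ that span $\mathcal E_B$. Multiplying by $\int_0^\infty dy/(1+y)^2=1$ in a new variable increases the number of polynomials by one. So we may assume that all the families $f$ have the same number $p$ of members.

Since each family contains all the $1+y_a$, the map $t\mapsto(X(t),c(t))$ is onto $\Z^{d+p}$ on integer vectors. Apply Theorem \ref{thm:residue} to each term, with a common large $n$, and with $s(X,c)$ integral. The arguments of all the Gamma functions in \eqref{eq:main} are then positive integers. Hence $\pi^{p\ell(N-1)/2}I_f(X,c)$ is a rational multiple of a convergent value of $I_\Phi$ at an integer point. By Lemma \ref{lem:residue}(2), applied along a flag from $\Phi$ to $\Pi_{k,n}$, that value is a rational combination of convergent values of $I_{k,n}$ at integer points. The power of $\pi$ is the same for every term, and (2) follows.
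\end{proof}

\begin{rem}
For instance, up to powers of $\pi$, the values in (2) span every real algebraic number, the logarithm of every positive algebraic number, and the real periods of all elliptic curves over $\Q$. We have made no attempt to reduce $k_0$. Its least value is open, and the cases $k=3$ and $k=4$ are of particular interest. Our argument also uses shifts away from $s=0$ in an essential way, so it does not determine the span of the coefficients of the $\alpha'$-expansion at the origin.
\end{rem}

\end{document}
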